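\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{Chains of rational curves and maximal rank in fixed gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conclusion of the Maximal Rank Conjecture holds far from general moduli. For each $r\ge3$, and all but finitely many $(g,d)$ with nonnegative Brill--Noether number, a general curve of gonality $k\ge r+2$ carries a $g^r_d$ of maximal rank. For complete special series the bound on $k$ is sharp, and exceptions in small degree do occur. We also prove maximal rank, with finitely many exceptions in each $\PP^r$, for disjoint unions of any number of general curves.
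\end{abstract}
\maketitle

\section{Introduction}

According to the Brill--Noether theorem, the condition for a general curve $X$ of genus $g$ to have a linear series $(L,V)$ of rank $r$ and degree $d$ is
$$\rho:=g-(r+1)(g-d+r)\ge0.$$
The series is said to have \emph{maximal rank} if, for every $m$, the map
\begin{equation}\label{eq:mult}
\Sym^mV\to H^0(X,L^{m})
\end{equation}
is injective or surjective. For an embedding, this determines how many equations of each degree the curve satisfies. The Maximal Rank Conjecture, which goes back to Noether and Severi, is now a theorem.

\begin{thm}[E.~Larson \cite{La}]\label{thm:larson}
If $r\ge3$ and $\rho\ge0$, a general $g^r_d$ on a general curve of genus $g$ has maximal rank.
\end{thm}

Earlier cases include space curves and nonspecial curves, due to Hirschowitz \cite{Hi} and Ballico and Ellia \cite{BE2,BE3}, and the case $m=2$, for which see Jensen and Payne \cite{JP}. Liu, Osserman, Teixidor i Bigas and Zhang \cite{LOTZ} treated $m=2$ and several ranges with $m\ge3$. They also addressed the question of \emph{where} in $\cM_g$ maximal rank can fail: in their cases, the closure of the failure locus misses a general chain of elliptic curves. The failure locus can be a divisor \cite{FP}, and Theorem \ref{thm:larson} says only that it is a proper subset.

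The most studied special loci are the irreducible varieties $\cM^1_{g,k}$ of curves of gonality at most $k$, which have codimension $g-2k+2$ when this number is positive. Their Brill--Noether theory has been worked out in \cite{Pf,JR,HL,CPJ,LLV}. Our main result determines, in large degree, the exact gonality at which maximal rank for complete special series sets in.

\begin{thm}\label{thm:main}
For every $r\ge3$ there is a $d_0$ with the following properties. Let $d\ge d_0$ and $g,k\ge2$. A general curve in $\cM^1_{g,k}$ carries a very ample $g^r_d$ of maximal rank, with injective Petri map, and complete if $d\le g+r$, in each of these cases:
\begin{itemize}
\item[(i)] $k\ge r+2$ and $\rho\ge0$;
\item[(ii)] $k\le r+1$ and $rg\le(k-1)(d-r)$.
\end{itemize}
On the other hand,
\begin{itemize}
\item[(iii)] if $k\le r+1$, $\rho\ge0$ and $d<g+r$, then no curve in $\cM^1_{g,k}$ has a complete $g^r_d$ of maximal rank.
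\end{itemize}
\end{thm}

Thus in large degree the gonality $\lfloor(g+3)/2\rfloor$ of the curves in Theorem \ref{thm:larson} can be lowered to the constant $r+2$. This holds for all $m$ and over the whole range $\rho\ge0$, including the cases in which \eqref{eq:mult} should be bijective. One would like to remove the hypothesis $d\ge d_0$ from (i), but the resulting statement is false (Example \ref{ex:twelve}). We do not compute $d_0$ or list the exceptions. Since $d<d_0$ and $\rho\ge0$ bound the genus, Theorems \ref{thm:larson} and \ref{thm:main} together give a statement with no exceptions.

\begin{cor}
For every $r\ge3$ there is a $k_0$ such that, whenever $k\ge k_0$ and $\rho\ge0$, a general curve in $\cM^1_{g,k}$ carries a $g^r_d$ of maximal rank.
\end{cor}

The proof also removes the assumption that the curve is connected.

\begin{thm}\label{thm:unions}
For every $r\ge3$ there is a $d_0$ with the following property. Let $X\subset\PP^r$ be a union of any number of independently chosen curves, each either a general rational curve of arbitrary degree, or a general curve embedded by a general series of rank $r$. If $\deg X\ge d_0$, then $H^0(\cO_{\PP^r}(m))\to H^0(\cO_X(m))$ is injective or surjective for every $m$.
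\end{thm}

For unions of lines this is a theorem of Hartshorne and Hirschowitz \cite{HH}, valid in all degrees. Unions of nonspecial curves were studied by Ballico \cite{Ba}. Again some bound is needed: two canonical curves in $\PP^3$ lie on a product of two quadrics, although $42>35$.

We degenerate to a chain of rational normal curves, consecutive ones meeting in at most $r+2$ points. Attaching such curves is a device of Sernesi \cite{Se}. The degree $m$ is then lowered by the Horace method of \cite{Hi,HH}. We take from \cite{HH} the use of embedded points to adjust the count of conditions, from Ballico and Ellia \cite{BE1} the degeneration of a curve to an inner projection with lines attached, and from \cite{La} the idea of carrying hyperplane sections through the induction. The plan of first proving a statement with room to spare, and then creating that room, follows Alexander and Hirschowitz \cite{AH}.

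The main difficulty is that the hyperplane section of a chain is far from a general set of points. We get around it in two steps. First, even when $\rho=0$, a chain specializes so that a positive proportion of its degree consists of freely moving lines. Second, distant parts of a chain move independently, and subadditivity of regularity turns this into an asymptotically sharp bound for everything other than those lines.

In \S\ref{sec:red} the theorems are reduced to a statement about chains. The degenerations are constructed in \S\ref{sec:flat}, and the regularity bounds are proved in \S\ref{sec:reg}. We treat $r\ge4$ in \S\ref{sec:high} and $r=3$ in \S\ref{sec:space}. The base field is algebraically closed of characteristic $0$. Theorem \ref{thm:larson} is not used in the proofs of Theorems \ref{thm:main} and \ref{thm:unions}.

\section{Reduction to chains of rational curves}\label{sec:red}

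Fix $r\ge3$, and write $N_m=\binom{r+m}{r}$.

\begin{defn}
A \textbf{chain} is a nodal curve $R_0\cup\dots\cup R_t\subset\PP^r$, $t\ge0$, of the following form. For $i\ge1$, $R_i$ is a rational normal curve of degree $r$, while $R_0$ is a rational normal curve of degree $e$ in its span, with $1\le e\le r$. Only consecutive components meet. The curves $R_{i-1}$ and $R_i$ meet in $\nu_i$ points, where $1\le\nu_i\le r+2$, and $\nu_1\le e+1$ if $e<r$.
\end{defn}

A chain has degree $e+rt$ and genus $\sum(\nu_i-1)$. We will see in \S\ref{sec:flat} that chains with given $e,\nu_1,\dots,\nu_t$ form a nonempty irreducible family. The tangent bundle of $\PP^r$ restricts to $\cO(r+1)^r$ on $R_i$ for $i\geq 1$, and to $\cO(e+1)^e\oplus\cO(e)^{r-e}$ on $R_0$. Attaching the components from right to left, we find that a chain $X$ satisfies
\begin{equation}\label{eq:van}
H^1(T_{\PP^r}|_X)=0,\qquad H^1(\cO_X(m))=0\quad(m\ge2).
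\end{equation}

\begin{thm}\label{thm:chains}
There is an $m_0=m_0(r)\ge3$ such that a general disjoint union $X$ of any number of chains satisfies
$$h^0(\cI_X(m))=\max\{0,\,N_m-\chi(\cO_X(m))\}\qquad\text{for all }m\ge m_0.$$
\end{thm}

The proof occupies \S\S\ref{sec:flat}--\ref{sec:space}. We first derive the main results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:unions}]
A union of chains of degree $d$ has $\chi(\cO_X(m_0))\ge(m_0-2)d$. For large $d$, a general one therefore lies on no hypersurface of degree at most $m_0$, and so has maximal rank in all degrees. This is an open condition, because surjectivity in one large degree implies it in all higher degrees by Castelnuovo--Mumford regularity.

Let $2\le k\le r+2$ and $d=e+rt\ge r$. Chains with all $\nu_i\le k$ realize every genus up to $(k-1)t$ if $e=r$, and up to $(k-1)(t-1)+\min(k-1,e)$ if $e<r$. This includes every $g$ with $rg\le(k-1)(d-r)$. For $k=r+2$, that inequality says $\rho\ge0$. If $d\le g+r$, we may choose $\nu_1=e+1$ when $e<r$, and all other $\nu_i\ge r+1$; then $h^0(\cO_X(1))=r+1$.

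By \eqref{eq:van}, the embedding of a chain extends over every small deformation of the abstract curve, and the resulting series have injective Petri map. Hence every curve in Theorem \ref{thm:unions} specializes to a general union of chains, which proves that theorem.

If all $\nu_i\le k$, each $R_i$ has a map of degree $k$ to $\PP^1$, unramified over $0$ and $\infty$, sending its nodes with $R_{i-1}$ to $0$ and those with $R_{i+1}$ to $\infty$. After attaching rational tails, these maps form an admissible cover of a chain of lines. So the stable model of the chain lies in the closure of $\cM^1_{g,k}$ \cite{HM}. This proves (ii), and also (i), since $\cM^1_{g,r+2}\subset\cM^1_{g,k}$ for $k\ge r+2$.

For (iii), let $A$ be a base-point-free pencil of degree $k'\le r+1$, and let $L$ be special with $V=H^0(L)$ of dimension $r+1$. We have $h^0(K-L+A)>h^0(K-L)$, so Riemann--Roch gives an effective divisor $D\in|L-A|$. Then $\dim V(-D)\ge2$. Let $m\ge5$ be minimal with $N_m\ge md+1-g$, so that $m=O(d^{1/(r-1)})$. If $L$ had maximal rank, \eqref{eq:mult} would be surjective. Since $g\le2d$, we have $H^1(L^m(-D))=0$, so $\Sym^m(V/V(-D))$ would surject onto $H^0(L^m|_D)$. Thus
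$$d-k'\le\binom{m+r-2}{r-2}=O\big(d^{(r-2)/(r-1)}\big),$$
which is false for large $d$.
\end{proof}

\begin{ex}\label{ex:twelve}
Take $r=3$ and $g=d=12$, so that $\rho=0$. We claim that no $g^3_{12}$ on a curve with a base-point-free pencil $A=\langle s,t\rangle$ of degree $5$ has maximal rank.

Suppose $(L,V)$ does. Then \eqref{eq:mult} is injective for $m\le4$ and surjective for $m=5$. The map $\Sym^2V\otimes\langle s,t\rangle\to H^0(L^2\otimes A)$ goes from dimension $20$ to dimension $18$, so there are independent relations $Q_1s+Q_2t=Q_3s+Q_4t=0$. Injectivity for $m=4$ gives $Q_1Q_4=Q_2Q_3$ as polynomials, so $Q_1$ and $Q_2$ have a common factor. Thus $s/t$ is a ratio of two elements of $V$, and these have a common divisor $D$ of degree $7$. The map $\Sym^5V\to H^0(L^5|_D)$ then has rank at most $6$, contradicting surjectivity.
\end{ex}

\section{Degenerations of chains}\label{sec:flat}

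Let $G=\PGL_{r+1}$. A \textbf{frame} is an ordered set of $r+2$ points in linearly general position, and $G$ acts simply transitively on frames. Any $r+3$ points in linearly general position lie on a unique rational normal curve.

Give each component of degree $r$ in a chain a left frame and a right frame. We require that the nodes on either side be the initial points of the corresponding frame, and the remaining points are general. If a subchain specializes so that its two outer frames remain frames, the rest of the chain can be carried along by elements of $G$.

Fix a point $o$. We call projection from $o$ \textbf{good} on a nodal curve if the induced map to $\PP^{r-1}$ is an embedding, or, when $r=3$, a birational immersion onto a nodal curve. A general projection of an embedded nodal curve is good.

\begin{lem}\label{lem:move}
\textup{(a)} Let $\Gamma$ be a set of at most $r+2$ smooth points of a nodal curve $Y$, general when regarded by itself. A general rational normal curve $R$ through $\Gamma$ meets $Y$ only in $\Gamma$, with distinct tangents. If projection from $o$ is good on $Y$ and maps $\Gamma$ to smooth points of the image, then it is good on $Y\cup R$. The same holds for a general rational normal curve of degree $e<r$ through at most $e+1$ general points of a nondegenerate component of $Y$.

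\textup{(b)} The two outer frames of $r+2$ consecutive components of degree $r$ in a general chain are independent general frames.
\end{lem}

\begin{proof}
(a) Since $N_R=\cO(r+2)^{r-1}$, the bundle $N_R(-\Gamma)$ is globally generated. So $R$ has a general tangent direction at each point of $\Gamma$. Away from $\Gamma$, it avoids any given set of codimension two and is transverse to any given hypersurface. Apply this to $Y$, to the cone over $Y$ with vertex $o$, and to the lines over the nodes of the image. The projection of $R$ itself is smooth if $r\ge4$. If $r=3$ it is a nodal cubic whose node is a general point, because five points and a secant line determine a twisted cubic.

For $2\le e<r$ argue in the same way inside the span of the curve. For $e=1$ use the trisecant lemma.

(b) Pass from one general frame to another by replacing one point at a time. Two consecutive frames in this sequence lie on a rational normal curve. The resulting configuration is a limit of framed chains, whatever the $\nu_i$ are.
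\end{proof}

Put $L_0=2r+5$. We shall consider sequences of curves, linked through frames as in a chain, in which some members are \textbf{special}. A special member is either a rational normal curve \textbf{pinned} at $o$, that is, required to contain $o$, or a general member of an irreducible $G$-invariant family of framed degenerate curves. The other members are \textbf{ordinary}. We always require at least $L_0$ ordinary members between any two special ones. Such sequences can be built outward from any member, and those of a given type form an irreducible family.

\begin{lem}\label{lem:gp}
In a general such sequence, distinct members meet only in the prescribed nodes and at $o$. If projection from $o$ is good on each special member, it is good on the whole curve.
\end{lem}

\begin{proof}
A failure involves at most three members. If the first or the last of these is ordinary, it is excluded by Lemma \ref{lem:move}(a). Otherwise, unless only one member is involved, they are separated into two groups by $r+2$ consecutive ordinary members. By Lemma \ref{lem:move}(b), the two groups can be moved independently by the stabilizer of $o$, and Kleiman transversality excludes the failure.
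\end{proof}

For a hyperplane $H$ and a scheme $T$, we call $T\cap H$ the \textbf{trace} of $T$. The \textbf{residual} $\Res T$ is defined by the ideal $\cI_T:\cI_H$.

\begin{con}[Flattening]\label{con:flat}
Let $H$ be a hyperplane not containing $o$. Regard $\PP^r\smallsetminus H$ as a vector space with origin $o$, and let $\phi_\epsilon(z)=z/\epsilon$. Let $Y$ be a curve as above whose projection $\pi\colon Y\to\bar Y\subset H$ is good. Deform $Y$ to $Y_\epsilon$ so that its pinned members pass through points $\epsilon y_i$, with the $y_i$ general.

As stable maps, the curves $\phi_\epsilon(Y_\epsilon)$ converge to $\bar Y\cup\bigcup\ell_i$. Here $\ell_i$ is the line from $y_i$ to the point where the tangent at $o$ to the $i$th pinned member meets $H$. Suppose the first member $R$ is pinned. Choose its left frame to consist of $r$ general points and two points at distance of order $\epsilon$ from $o$. Then this frame converges to a frame, with $r$ general points on $\bar R$ and two on the line. The same applies at the right end.

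Away from the $\ell_i$, the flat limit $T$ is the initial scheme with respect to an equation $x$ of $H$. If $\cF_i\subset\pi_*\cO_Y$ is the $\cO_H$-submodule generated locally by $1,x,\dots,x^i$, then
\begin{equation}\label{eq:layers}
x^i\cO_T/x^{i+1}\cO_T\cong\cF_i/\cF_{i-1}.
\end{equation}
In particular the trace is $\bar Y$. At each node created by the projection, $T$ has an embedded point and $\Res T$ is a reduced point. If $Y$ already has such an embedded point at one of its nodes, \eqref{eq:layers} shows that it likewise contributes one reduced point to $\Res T$.
\end{con}

\begin{con}[Preparation]\label{con:prep}
We specialize each chain of a union as follows. If $t<4L_0+4$, pin $R_t$ and flatten the whole chain, unless it is a line, which we leave alone. The result is called a \textbf{segment}. Its \textbf{tail} is the line produced by the pin, or the line itself.

If $t\ge4L_0+4$, divide the chain from the right into segments of $4L_0+4$ components, and add the leftover components, including $R_0$, to the first segment. Number the last $4L_0+4$ components of each segment from $0$ to $4L_0+3$. Pin those numbered $L_0+1$, $2L_0+2$ and $3L_0+3$, and flatten the subchain from $L_0+1$ to $3L_0+3$, keeping both outer frames nondegenerate. Each segment uses its own $o$ and $H$, and the flattened subchain becomes a special member. The line produced by the middle pin is the tail of the segment.

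In either case the tail is a general line through its point of attachment, if it has one. It can be moved without moving anything else.

List the segments of all the chains in order, and group them into consecutive \textbf{blocks} of three to five segments. A \textbf{prepared curve} is a general union of an initial sequence of blocks, possibly with an \textbf{end line}. This is a further general line, meeting the last rational normal curve in at most two points, and counted as part of the last block.
\end{con}

By Lemma \ref{lem:gp}, a general union of chains of large degree specializes flatly to a prepared curve. Prepared curves are nodal if $r\ge4$. If $r=3$, each block also has a bounded number of embedded points. By Lemma \ref{lem:move}(b), they have the following property.

\begin{itemize}
\item[$(*)$] After deleting any set of blocks, the maximal runs of consecutive remaining blocks can be moved independently by $G$.
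\end{itemize}

\begin{con}[Cuts and secants]\label{con:cut}
From now on $H$ is a fixed hyperplane. To \textbf{cut} a prepared curve between two blocks, flatten all the later blocks into $H$ from a general point $o$. If a chain runs through the cut, first pin the component just after the cut, and carry the earlier blocks along by its left frame. Lemma \ref{lem:gp} applies both before and after flattening.

The part of the limit not supported in $H$ is a prepared curve $X'$. It consists of the earlier blocks and, if there was a pin, an end line. It is tied to the flattened part only through at most $r+1$ points of $H$ in linearly general position. These lie on its last rational normal curve and on its end line.

Before flattening we may create an \textbf{$n$-secant}: make $n$ tails of the later blocks pass through general points of a general line through $o$. Their projections then meet at a general point $y\in H$. The residual of the limit at $y$ is given by \eqref{eq:layers}. For $n=2$ it is the reduced point $y$.
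\end{con}

\section{Observations on regularity}\label{sec:reg}

We call $Y\subset\PP^n$ \textbf{independent} in degree $m$ if $H^1(\cI_Y(m))=0$. This holds if $\cI_Y$ is $(m+1)$-regular, and conversely when $Y$ is finite. We will use the Horace sequence
\begin{equation}\label{eq:horace}
0\to\cI_{\Res T}(m-1)\to\cI_T(m)\to\cI_{T\cap H,H}(m)\to0,
\end{equation}
and the following fact.

\begin{lem}[Sidman \cite{Si}]\label{lem:sidman}
Let $\cI_1,\cI_2$ be ideal sheaves whose zero loci meet in a finite set. If $\cI_i$ is $m_i$-regular, then $\cI_1\cI_2$ is $(m_1+m_2)$-regular. Consequently so is every ideal sheaf containing $\cI_1\cI_2$ with finite colength, such as $\cI_1\cap\cI_2$.
\end{lem}

In this section $b\ge1$ is an arbitrary integer.

\begin{lem}\label{lem:plane}
Let $S\subset\PP^2$ be a finite set, independent in degree $a\ge0$. Let $Y$ be a union of general translates of sets of at most $b$ points, with $z$ points in all. Then $S\cup Y$ is independent in every degree $m\ge\sqrt{a^2+2z}+b$.
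\end{lem}

\begin{proof}
A general translate of a finite set specializes to distinct points on a given general line. For $j=m,m-1,\dots,a+1$, put on such a line as many of the remaining sets as fit within $j+1$ points, and apply \eqref{eq:horace} in degree $j$. Each step removes at least $j+1-b$ points, or all that remain. By the hypothesis on $m$, only $S$ is left in degree $a$.
\end{proof}

If $Y$ is the union of a curve of degree $d$ and $z$ isolated points, put $w_m(Y)=md+z$.

\begin{lem}\label{lem:translates}
Fix $n\ge3$, $b$ and $\epsilon>0$, and let $m$ be large. Let $Y\subset\PP^n$ be a union of general translates of nodal curves of degree at most $b$ and of sets of at most $b$ points. If $w_m(Y)\le(1-\epsilon)m^n/n!$, then $\cI_Y$ is $m$-regular.
\end{lem}

\begin{proof}
It suffices to prove independence in degree $m-1$. Write $d=\alpha_0m^{n-1}/n!$ and $z=\beta_0m^n/n!$. Put $\alpha=\alpha_0+\epsilon/3$ and $\beta=\beta_0+\epsilon/3$, so that $\alpha+\beta\le1-\epsilon/3$.

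For $j=m-1,m-2,\dots$, flatten into a hyperplane curves of total degree
$$\alpha(n-1)j^{n-2}/n!+O(1),$$
and sets with $\beta j^{n-1}/(n-1)!+O(1)$ points in all. If fewer remain, flatten them all. Then apply \eqref{eq:horace} in degree $j$. The curves remaining at stage $j$ have degree at most $\alpha j^{n-1}/n!$. Everything is used up while $j$ is still at least a fixed positive multiple of $m$. So it suffices to show that each trace is independent.

Suppose $n\ge4$. The trace consists of the flattened pieces and the sections of the remaining curves, and these are general translates in $\PP^{n-1}$. Its parameters are at most $\alpha(n-1)/n+o(1)$ and $\beta+\alpha/n+o(1)$. Their sum is $\alpha+\beta+o(1)$, so induction on $n$ applies.

Suppose $n=3$. The trace consists of a plane curve of degree $e\le\alpha j/3+O(1)$, the set $S$ of nodes created at the previous stage, and general translates with at most $(\alpha/6+\beta/2)j^2+O(1)$ points. By adjunction, the singular points of a reduced plane curve of degree $a$ are independent in degree $a$. So Lemma \ref{lem:plane} shows that the finite part of the trace is independent in degree
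$$j\sqrt{\alpha^2/9+\alpha/3+\beta}+o(j).$$
Since $\alpha+\beta\le 1-\epsilon/3$, this is less than $j-e$, as required.
\end{proof}

\begin{defn}
A \textbf{$b$-sequence} is a general member $Y=Y_1\cup\dots\cup Y_t\subset\PP^n$ of an irreducible family with the following properties. The first several $Y_i$ are sets of at most $b$ points. The others are curves of degree at most $b$, with nodal union. Finally, $(*)$ holds for the $Y_i$ and the group $\PGL_{n+1}$.
\end{defn}

\begin{prop}\label{prop:reg}
Fix $n$, $b$ and $\epsilon>0$. Let $m$ be large, and let $Y$ be a $b$-sequence in $\PP^n$.

\textup{(a)} If $n\ge3$ and $w_m(Y)\le(1-\epsilon)m^n/n!$, then $\cI_Y$ is $m$-regular.

\textup{(b)} Let $n=2$, and let $Y$ consist of $z\le m^2$ points. Let $S$ be a finite set, independent in degree $a\le m$, which can be kept fixed while the runs not containing $Y_t$ are moved. Then $S\cup Y$ is independent in all degrees at least $\sqrt{a^2+2z}+\epsilon m$.
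\end{prop}

\begin{proof}
Fix a large integer $M$. Let $Y'$ be the union of the $Y_i$ with $i$ in one residue class modulo $M$, chosen so that $w_m(Y')\le w_m(Y)/M$. The other $Y_i$ form runs of length less than $M$. Set aside the last run, and the run, if any, containing both points and curves; these have bounded regularity. Let $Y''$ be the union of the remaining runs.

By $(*)$, each of $Y'$ and $Y''$ is a union of general translates of pieces of size at most $Mb$. In (a), choose $\delta>0$ with $1-\epsilon\le(1-\epsilon/2)(1-\delta)^n$. By Lemma \ref{lem:translates}, $Y''$ has regularity at most $(1-\delta)m+1$. If $M$ is large in terms of $\delta$, then $Y'$ has regularity at most $\delta m/2$. Now apply Lemma \ref{lem:sidman}. Part (b) follows in the same way, applying Lemma \ref{lem:plane} to $S\cup Y''$ and to $Y'$.
\end{proof}

\section{The case $r\ge4$}\label{sec:high}

\begin{notn}
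The following is used for all $r\ge3$. For a scheme $T$ of dimension at most one, its \textbf{density}, \textbf{deficiency} and \textbf{surplus} in degree $j$ are
$$\alpha=\frac{r!\deg T}{j^{r-1}},\qquad\delta=N_j-\chi(\cO_T(j)),\qquad\sigma=\chi(\cO_{T\cap H}(j))-\binom{r-1+j}{r-1}.$$
By \eqref{eq:horace}, $\Res T$ has deficiency $\delta+\sigma$ in degree $j-1$. We say that the trace is \textbf{full} if no nonzero form of degree $j$ on $H$ vanishes on it. In that case
\begin{equation}\label{eq:full}
h^0(\cI_T(j))=h^0(\cI_{\Res T}(j-1)).
\end{equation}
Fix $B=B(r)$ such that every block has degree at most $B$, and such that deleting a block, or moving a cut by one block, changes $\delta$ and $\sigma$ by at most $Bj$. For $r=3$ we consider only cuts whose flattened part has degree at most $j$.
\end{notn}

In the rest of this section $r\ge4$, $X$ is a prepared curve, and $P$ is a set of general points of $H$.

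\begin{lem}\label{lem:step}
Let $j$ be large. Suppose that $X$ has density in $[1/2,1.01]$ and that $|P|\le2Bj$. Given integers $0\le s,u\le Bj$, there is a specialization of $X\cup P$ with surplus $s$ and full trace. Its residual is $X'\cup P'$, where $X'$ is prepared and $P'$ is a set of general points of $H$ with $u\le|P'|\le u+Bj$.
\end{lem}

\begin{proof}
With no cut, the trace has $\deg X+|P|$ points, which is less than half of $\binom{r-1+j}{r-1}$. Move a cut from the right end of $X$ until the surplus first reaches $s+u$. It is then $s+u'$, with $u\le u'\le u+Bj$. The number of flattened blocks has order $j^{r-2}$, so it exceeds $u'$. In each of $u'$ flattened blocks, use two tails to create a $2$-secant. Each secant lowers the surplus by one and puts a general point of $H$ in the residual.

It remains to show that the trace is full. The number of blocks of $X'$ has order $j^{r-1}$. Their tails meet $H$ in general points, independent of the rest of the trace. Remove these points and $P$. What remains is a $B$-sequence $Y$ in $H$, formed by the sections of the blocks of $X'$ and the projections of the other blocks. It satisfies
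$$w_j(Y)\le(1-\epsilon)j^{r-1}/(r-1)!$$
for some $\epsilon=\epsilon(r)>0$. By Proposition \ref{prop:reg}(a), $Y$ is independent in degree $j$. General points impose new conditions until no forms are left. As $s\ge0$, the trace is full.
\end{proof}

\begin{prop}\label{prop:slack}
There is a constant $q$ such that, if $|P|\le2Bj$ and $X\cup P$ has deficiency $\delta\ge q$ in degree $j$, then $h^0(\cI_{X\cup P}(j))\le\delta$.
\end{prop}

\begin{proof}
Here $j\ge2$ is understood, so that $N_j\ge\delta$; a large $q$ thus forces $j$ to be large. The density is then at most $1.01$. If it is less than $1/2$, Proposition \ref{prop:reg}(a) bounds the regularity of $X$ by $(2/3)^{1/(r-1)}j$. Since $P$ has regularity $o(j)$, Lemma \ref{lem:sidman} finishes this case. Otherwise apply Lemma \ref{lem:step} with $s=u=0$. The residual has the same deficiency, and we conclude by \eqref{eq:full} and induction on $j$.
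\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains} for $r\ge4$]
By \eqref{eq:van} and semicontinuity, it suffices to show that $h^0(\cI_X(m))\le\max(0,\delta)$ for a prepared curve $X$. If $\delta\ge q$, this is Proposition \ref{prop:slack}. If $0<\delta<q$, add a set $P$ of $\delta$ general points of $H$. If $\delta<-Bm$, delete blocks from the right. It is thus enough to prove $h^0(\cI_{X\cup P}(m))=0$ when $X\cup P$ has deficiency $-s$, with $0\le s\le Bm$.

Apply Lemma \ref{lem:step} with this $s$ and with $u=q$. The curve $X'$ has deficiency $|P'|\ge q$ in degree $m-1$. By Proposition \ref{prop:slack}, the space $W=H^0(\cI_{X'}(m-1))$ has dimension at most $|P'|$.

We claim that $H^0(\cI_{X'}(m-2))=0$. The deficiency of $X'$ in degree $m-2$ is
$$|P'|+\deg X'-\binom{r+m-2}{r-1},$$
which is negative and of order $m^{r-1}$. Let $X''$ be the largest initial union of blocks with deficiency at least $q$ in that degree. Proposition \ref{prop:slack} gives $h^0(\cI_{X''}(m-2))\le q+Bm$. The number of omitted blocks has order $m^{r-2}$, and their tails pass through general points independent of $X''$. Since $r\ge4$, the claim follows.

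So $W$ restricts injectively to $H$, and no nonzero element of $W$ vanishes on $P'$. Now apply \eqref{eq:full}.
\end{proof}

\section{The case of space curves}\label{sec:space}

Let $r=3$. Any two flattened tails now meet, so $2$-secants no longer adjust the surplus. Instead, we use higher secants to adjust the surplus of the \emph{next} step.

\begin{lem}\label{lem:secant}
At an $n$-secant, the residual $S$ has length $\binom n2$ and is killed by $x^{n-1}$. Let $\Delta$ be the length of $\Res S$. Then $\Delta=1$ if $n=3$, and $\Delta\ge l^2$ if $n=2l+1$.
\end{lem}

\begin{proof}
Let $A$ be the complete local ring of $n$ concurrent lines in the plane, and let $\tilde A$ be its normalization, with $t$ a parameter on each branch. The function $x\in\tilde A$ takes distinct values at the $n$ closed points. By \eqref{eq:layers}, $S$ has length $\dim\tilde A/A=\binom n2$ and is killed by $x^{n-1}$. Also $\Delta=\dim\tilde A/(A+xA)$. Reducing modulo $t^l$ gives $\Delta\ge nl-2\binom{l+1}2$, which is $l^2$ for $n=2l+1$.

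For $n=3$, the ring $A$ contains $t^2\tilde A$. Its maximal ideal maps to a plane in $t\tilde A/t^2\tilde A$ that is not preserved by $x$. So $A+xA$ contains $t\tilde A$, and $\Delta=1$.
\end{proof}

Fix $l=100B^2$ and $K=2l+1$. Implied constants below depend only on $B$. A \textbf{crossing} in a block is a pair of its tails required to pass through the same general point of $H$. Every block has a third tail, which stays free. When a crossing is first created, the flat limit has an embedded point there, its trace is a planar double point, and its residual is the union of the two tails \cite{HH}. So creating a crossing raises the surplus by one.

\begin{defn}
A \textbf{configuration} in degree $j$ is a disjoint union $T=X\cup S_0\cup S_1$ of the following kind.
\begin{itemize}
\item $X$ is a prepared curve, with a crossing in each of its last $c$ blocks, where $c\le3Bj$. Its last rational normal curve and its end line may be required to pass through at most four given points of $H$, no three collinear. Otherwise $X$ is general.
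\item $S_0\subset H$ is a set of $a^2/2+O(j)$ points, independent in degree $a$, for some $0\le a\le0.6j$.
\item $S_1$ consists of $O(j)$ schemes of length at most $K^2$, each killed by $x^K$, supported at general points of $H$.
\end{itemize}
\end{defn}

By Lemma \ref{lem:sidman}, $S_1\cap H$ has regularity $O(\sqrt j)$. So does the trace of the crossings. In the steps below, at most $j$ schemes are added to $S_1$ at a time, and each disappears within $K$ steps. Hence the implied constants do not grow.

\begin{lem}\label{lem:step3}
Let $j$ be large, and let $T$ be a configuration of density in $[1/2,1.01]$. Make a cut, and possibly create new crossings in the last blocks of $X'$ that have none, keeping at most $3B(j-1)$ in all. Suppose that the resulting surplus lies in $[0,Bj]$. Then the flattened part has degree $e$ with $j/7\le e\le0.6(j-1)$, and the trace is full. For any choice of $n$-secants with $n\le K$, formed from free tails, the residual is a configuration in degree $j-1$.
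\end{lem}

\begin{proof}
Let $d=\deg X=\alpha j^2/6$. The trace is the disjoint union of a plane curve $E$ of degree $e$ and a finite scheme $Z$. The length of $Z$ is
$$\binom{j-e+2}2+\sigma=\frac{a^2}2+d+O(j).$$
Thus $(j-e)^2=a^2+\alpha j^2/3+O(j)$. The bounds on $e$ follow from those on $a$ and $\alpha$.

The free tails of $X'$ contribute at least $d/(2B)$ general points to $Z$, independent of the rest. Remove them. Apart from $S_0$, $S_1\cap H$ and the trace of the crossings, what remains is a $B$-sequence. By Proposition \ref{prop:reg}(b) and Lemma \ref{lem:sidman}, the whole remainder is independent in degree
$$\sqrt{a^2+2d-d/B}+o(j)<j-e.$$
Restoring the general points shows that the trace is full.

The new $S_0$ is the set of residual points at ordinary nodes of $E$. It has $e^2/2+O(j)$ elements and is independent in degree $e$, by adjunction. The new $S_1$ consists of $\Res S_1$ and the residual schemes of the secants. The curve $X'$ has the required form by Construction \ref{con:cut}.
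\end{proof}

Such a step flattens at least $j/(7B)$ blocks from the right. So if no new crossings are created, the bound on their number persists automatically.

\begin{lem}\label{lem:tune}
Let $j$ and $T$ be as in Lemma \ref{lem:step3}.

\textup{(a)} If $T$ has at most $2Bj$ crossings, any surplus in $[0,Bj]$ can be obtained by a cut and at most $Bj$ new crossings.

\textup{(b)} Given a step as in Lemma \ref{lem:step3} and an integer $0\le v\le\sqrt j$, the secants can be chosen to include at least $v$ trisecants, and so that the residual, if its density is at least $1/2$, has a cut of surplus zero without new crossings.
\end{lem}

\begin{proof}
With no cut the surplus is negative, since $a^2/2+d\le0.35j^2$. It exceeds $Bj$ before $e$ reaches $j$, and it changes by at most $Bj$ at a time. For (a), stop the cut just before the surplus first exceeds the desired value, and make up the difference with crossings.

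For (b), first form the residual with no secants. Choose a cut of it with surplus $s\in[v,v+Bj]$. An $n$-secant replaces $\binom n2$ points of the new $S_0$ by a scheme whose trace has length $\binom n2-\Delta$. It therefore lowers $s$ by $\Delta$. Add $K$-secants as long as $s$ stays at least $v$. Then add trisecants until $s=0$; by Lemma \ref{lem:secant}, between $v$ and $v+K^2$ are needed. This uses at most
$$KBj/l^2+3(v+K^2)<j/(7B)$$
free tails, and that many are available.
\end{proof}

\begin{prop}\label{prop:slack3}
There is a constant $q$ such that a configuration $T$ in degree $j\geq 2$, with at most $2Bj$ crossings and deficiency $\delta\ge q$, satisfies $h^0(\cI_T(j))\le\delta$.
\end{prop}

\begin{proof}
As long as the density is at least $1/2$, perform steps of surplus zero. The first is provided by Lemma \ref{lem:tune}(a), and each prepares the next by Lemma \ref{lem:tune}(b). The deficiency stays constant, so $j$ stays large. By \eqref{eq:full}, we are reduced to a configuration of density less than $1/2$, and we show that it is independent.

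Apply \eqref{eq:horace} $K$ times with no cut. By Proposition \ref{prop:reg}(b) and Lemma \ref{lem:sidman}, each trace is independent in degree $j\sqrt{0.36+1/6}+o(j)<j-K$. Only $X$ is left. Remove from it the embedded points and one tail from each crossing. By Proposition \ref{prop:reg}(a), the resulting curve has regularity at most $0.8j$, while the removed tails and the support of the embedded points each have regularity $o(j)$. By Lemma \ref{lem:sidman}, $X$ is independent in degree $j-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chains} for $r=3$]
As in \S\ref{sec:high}, using Proposition \ref{prop:slack3}, we reduce to the following situation. The configuration $T$ consists of a prepared curve and fewer than $q$ general points of $H$, and has deficiency $-s$ in degree $m$, with $0\le s\le Bm$. We must show that $h^0(\cI_T(m))=0$.

By Lemma \ref{lem:tune}, we can perform a step of surplus $s$ with at least $q$ trisecants, followed by a step of surplus zero. We reach a configuration of deficiency zero in degree $m-2$, with at most $Bm$ crossings. By Lemma \ref{lem:secant}, each trisecant of the first step has left a reduced point. These are general points of $H$, independent of the rest of the configuration. Write the configuration as $T'\cup P$, where $P$ consists of $q$ of them. By Proposition \ref{prop:slack3}, $h^0(\cI_{T'}(m-2))\le q$. As before, it now suffices to show that the curve $X'$ in $T'$ lies on no surface of degree $m-3$.

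The finite part of $T'\cup P$ has length at most $0.18m^2+O(m)$. So the deficiency of $X'$ in degree $m-3$ is at most
$$(0.18+1/6-1/2)m^2+O(m)<-m^2/7.$$
Let $X''$ be the largest initial union of blocks with deficiency at least $q$ in degree $m-3$. Its deficiency is $q+z$, with $z\le Bm$, and at least $m/(7B)$ blocks are omitted. Take a free tail from every second omitted block. By $(*)$, we obtain at least $m/(15B)$ independent general lines, independent of $X''$.

Set $q$ of these lines aside. On each of at most $m$ of the others, choose a subscheme of length at most $K$ supported at one point, with total length $z$. Specialize these lines into $H$. Then $X''$ and the chosen subschemes form a configuration of deficiency $q$. By Proposition \ref{prop:slack3}, at most $q$ independent forms of degree $m-3$ vanish on it. The $q$ lines set aside contain $q$ general points, so no nonzero form of degree $m-3$ vanishes on $X'$.
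\end{proof}

\end{document}
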